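# Random disorder is optimal for the stability of large random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heterogeneous nodal parameters can make a network more stable than any homogeneous choice. Recent work gave necessary conditions for this effect and numerical evidence that random parameters often produce it. Here, we solve the underlying optimization problem for large, dense random networks whose nodes have any dimension and interact through one variable. At any fixed parameter precision, independently drawn parameters attain the global optimum in the large-size limit, so knowledge of the wiring gives no advantage. This yields a necessary and sufficient condition for heterogeneity to promote stability. For second-order oscillators, weak disorder beats the best homogeneous damping with probability tending to one. Optimal disorder reduces the decay rate lost to coupling fluctuations of strength $g$ from order $g^{2/3}$ to order $g^{4/5}$.

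---

The most stable version of a network need not have identical nodes, as shown for model oscillators [1] and power grids [2]. Montanari, Zanin and Motter [3] recently framed this observation as the minimization of the largest Lyapunov exponent $\Lambda_{\max}$ over nodal parameters. Their main result is that breaking symmetry can help only if this problem is nonconvex, which requires a non-Hermitian Jacobian. For second-order oscillators on directed circulant networks, they also showed that a differentiable homogeneous optimum is a saddle point. Their evidence that *random* nodal parameters help is numerical. These results leave open which nodal dynamics benefit, how large the benefit is, and how random parameters compare with designed ones.

A natural setting for these questions is May's random network [4]. When the nodal parameters are independent of the network, its spectral boundary is well understood for one-dimensional nodes [5–7]. Mean-field theory gives the instability threshold for identical multidimensional nodes [8]. Tomita and Teramae [9] extended that calculation to heterogeneous two-variable neurons and found that heterogeneity can move the threshold in either direction. Their threshold is the case $a=0$ of Eq. (3) below. None of these results bounds what can be achieved by parameters fitted to the realized network, which is what the optimization problem requires.

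Here, we prove such a bound simultaneously for all configurations built from a finite catalog of node types, and we show that disorder attains it. For this class of networks, the necessary condition of [3] is thereby replaced by an exact criterion and an exact optimal value.

## Results

### Stability as a game between parameters and frequencies

Consider the linearized dynamics

$$\delta\dot{\boldsymbol x}_i=F(b_i)\,\delta\boldsymbol x_i+\boldsymbol u\sum_{j=1}^N A_{ij}\,\boldsymbol v^{\mathsf T}\delta\boldsymbol x_j,\qquad \delta\boldsymbol x_i\in\mathbb R^q, \tag{1}$$

with parameters $b_i$ in a compact set $\mathcal B$. The weights $A_{ij}$ are independent, with mean zero and variance $g^2/N$ (see Materials and Methods for the precise assumptions). Let $J$ be the Jacobian and $\Lambda_{\max}(\boldsymbol b)$ the largest real part of its eigenvalues.

For a probability distribution $\nu$ on $\mathcal B$, define the nodal response and its mean square:

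$$h_b(\lambda)=\boldsymbol v^{\mathsf T}(\lambda-F(b))^{-1}\boldsymbol u,\qquad S_\nu(\lambda)=g^2\int|h_b(\lambda)|^2\,d\nu(b). \tag{2}$$

Call a level $a\in\mathbb R$ *safe* for $\nu$ if the eigenvalues of $F(b)$ have real part less than $a$ for every $b\in\operatorname{supp}\nu$, and

$$\max_{\omega\in\mathbb R}S_\nu(a+\mathrm i\omega)<1. \tag{3}$$

The function $S_\nu$ is subharmonic to the right of these eigenvalues and vanishes at infinity. Hence $S_\nu<1$ throughout $\operatorname{Re}\lambda\ge a$, and the safe levels form an interval $(\Lambda(\nu),\infty)$. This defines $\Lambda(\nu)$. Writing $\delta_b$ for a point mass, set

$$\Lambda_{\rm hom}=\min_{b\in\mathcal B}\Lambda(\delta_b),\qquad \Lambda^*=\inf_\nu\Lambda(\nu).$$

Condition (3) describes a zero-sum game. A designer chooses $b$, an opponent chooses $\omega$, and the designer pays $g^2|h_b(a+\mathrm i\omega)|^2$. Homogeneous networks are pure strategies, and disordered networks are mixed strategies.

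### Optimality of disorder

Our main theorem states that this game solves the $N$-dimensional optimization problem.

> **Theorem 1.** Let $\mathcal C\subset\mathcal B$ be any finite catalog, and let $N\to\infty$.
>
> (a) Draw the $b_i$ from any distribution $\nu$ on $\mathcal B$, independently of each other and of $A$. Then $\mathbb P(\Lambda_{\max}<a)\to1$ for every $a>\Lambda(\nu)$.
>
> (b) Almost surely, every sequence of configurations in $\mathcal C^N$, however it depends on $A$, satisfies $\liminf\Lambda_{\max}\ge\Lambda(\nu)$ along any subsequence on which its empirical distribution converges to a limit $\nu$.
>
> (c) In probability,
> $$\min_{\boldsymbol b\in\mathcal C^N}\Lambda_{\max}(\boldsymbol b)\to\min_{\operatorname{supp}\nu\subset\mathcal C}\Lambda(\nu),\qquad \min_{b\in\mathcal B}\Lambda_{\max}(b\boldsymbol 1)\to\Lambda_{\rm hom}.$$
> Independent draws from a minimizing $\nu$ attain the first limit.

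The proof is in Sections S1 and S2. Since (3) is linear in $\nu$, deciding whether a given exponent can be reached is a convex feasibility problem whose size does not grow with $N$.

A safe level stays safe when $\nu$ is discretized finely enough, so $\Lambda^*$ is the infimum of the optimal values over all finite catalogs. Thus **heterogeneity of finite precision improves the limiting exponent if and only if $\Lambda^*<\Lambda_{\rm hom}$, and whenever it does, random heterogeneity does equally well.**

### When disorder promotes stability

The criterion can often be checked at one frequency. Call $b$ *admissible* if the eigenvalues of $F(b)$ have real part less than $\Lambda_{\rm hom}$. We say that a minimizer $b^*$ of $\Lambda(\delta_b)$ has a *single resonance* $\lambda^*=\Lambda_{\rm hom}+\mathrm i\omega^*$ if it is admissible and $|h_{b^*}(\Lambda_{\rm hom}+\mathrm i\omega)|$ is maximal only at $\omega=\pm\omega^*$.

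> **Theorem 2.**
>
> (a) Suppose $b^*$ has a single resonance. Then $\Lambda^*<\Lambda_{\rm hom}$ if and only if some admissible $b$ satisfies $|h_b(\lambda^*)|<|h_{b^*}(\lambda^*)|$.
>
> (b) Suppose also that $b^*$ is interior to an interval $\mathcal B$, and that $1/h_b(\lambda)=\phi_0(\lambda)+b\,\phi_1(\lambda)$ with $\phi_1(\lambda^*)\ne0$. Let $\delta b$ be any bounded random variable with mean zero and positive variance. Then the law $\nu_\sigma$ of $b^*+\sigma\,\delta b$ satisfies $\Lambda(\nu_\sigma)<\Lambda_{\rm hom}$ for all sufficiently small $\sigma>0$.
>
> (c) If, for every $b$, the impulse response $\boldsymbol v^{\mathsf T}e^{tF(b)}\boldsymbol u$ does not change sign on $t\ge0$, then $\Lambda^*=\Lambda_{\rm hom}$.

By Theorem 1, the disorder in (b) outperforms every homogeneous configuration with probability tending to one. Part (c) covers all one-dimensional nodes. It also covers cooperative nodes of any dimension, for which $\boldsymbol u$, $\boldsymbol v$ and the off-diagonal entries of $F$ are nonnegative. High nodal dimension and non-Hermiticity are therefore not sufficient.

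### Size of the effect in second-order networks

For $\ddot y_i+b_i\dot y_i+y_i=\sum_jA_{ij}y_j$, we have $h_b=1/(\lambda^2+b\lambda+1)$ and

$$J=\begin{bmatrix}0&I\\-L&-\operatorname{diag}(\boldsymbol b)\end{bmatrix},\qquad L=I-A. \tag{4}$$

We also consider the *Laplacian ensemble*, in which a constant is added to each row of $A$ to make its sum equal to one. Then $L$ is a signed Laplacian, and (4) is the Jacobian of the second-order Kuramoto model studied in [3]. As there, the neutral eigenvalue $0$ is excluded from $\Lambda_{\max}$.

> **Theorem 3.** Consider (4) with $\mathcal B=[0,b_{\max}]$ and $b_{\max}>2$. Theorem 1 holds in both ensembles. For every $0<g<1$, the hypotheses of Theorem 2(b) hold, so $\Lambda^*<\Lambda_{\rm hom}<0$. As $g\to0$,
> $$1+\Lambda_{\rm hom}\sim\frac32\Big(\frac g2\Big)^{2/3},\qquad 1+\Lambda^*\sim\frac12\Big(\frac{15\pi}{4}\Big)^{2/5}g^{4/5}. \tag{5}$$

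Disorder thus changes the scaling exponent of the loss relative to critical damping. The second law is approached by dampings drawn from a truncated and rescaled $\mathrm{Beta}(3/2,2)$ distribution (Section S4).

Disorder can also create stability where no homogeneous choice has it. Fix a friction $\gamma\le1$ and vary the stiffness $b\in[1,2]$, so that $h_b=1/(\lambda^2+\gamma\lambda+b)$. Since $|h_b(\mathrm i\sqrt b)|^2\ge1/(2\gamma^2)$, we have $\Lambda_{\rm hom}>0$ when $g^2>2\gamma^2$. For uniform $\nu$, treating $\omega^2\le1/2$ and $\omega^2>1/2$ separately gives

$$S_\nu(\mathrm i\omega)=g^2\int_1^2\frac{db}{(b-\omega^2)^2+\gamma^2\omega^2}\le g^2\max\Big\{4,\frac{\sqrt2\,\pi}{\gamma}\Big\}.$$

Hence, for $2\gamma^2<g^2<\gamma/(\sqrt2\pi)$, every homogeneous network is unstable and the disordered network is stable, with probability tending to one. The gain in tolerable coupling is unbounded as $\gamma\to0$.

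## Discussion

The mechanism is visible in Theorem 2(b). At the resonance, $|1/h_b|^2$ is a strictly convex quadratic in $b$, and homogeneous optimality makes it stationary at $b^*$. The best homogeneous node is therefore the one that responds *most* strongly at its own resonance. Any admixture of nearby node types lowers that peak. The stiffness example is related to the familiar stabilization of oscillator arrays by a spread of frequencies [10].

Our results concern the large-size limit, dense networks with signed weights, and coupling through one variable. Outside this class they do not supersede the necessary conditions of [3]. The finite catalog is used for the bound on what design can achieve, whereas the gains from disorder hold for continuous distributions too. Every configuration lies within $\varepsilon$ of one built from a finite $\varepsilon$-net of $\mathcal B$, so no design that tolerates errors of fixed size can guarantee a limiting exponent below $\Lambda^*$. We make no claim about unlimited precision. Indeed, an unrestricted complex diagonal can give a matrix any spectrum [11].

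## Materials and Methods

**Nodal models.** The set $\mathcal B$ is a compact subset of a Euclidean space, $F(b)$ is real and continuous in $b$, the vectors $\boldsymbol u,\boldsymbol v$ are real, and no $h_b$ vanishes identically. With $\chi_b(\lambda)=\det(\lambda-F(b))$ and $D(\lambda)=\operatorname{diag}(h_{b_i}(\lambda))$, Sylvester's determinant identity gives

$$\det(\lambda-J)=\prod_i\chi_{b_i}(\lambda)\cdot\det(I-D(\lambda)A). \tag{6}$$

**Network ensembles.** Let $X_{ij}=g\xi_{ij}/\sqrt N$ with $g>0$. The $\xi_{ij}$ are real and i.i.d., with mean zero and variance one. Their law is fixed, has a bounded density, and satisfies a logarithmic Sobolev inequality. Gaussian and uniform weights are examples. May's ensemble is $A=X$. The Laplacian ensemble is $A=X+(I-X)\boldsymbol e\boldsymbol e^{\mathsf T}$, where $\boldsymbol e=\boldsymbol 1/\sqrt N$. In both, the rows are independent, and each differs from the corresponding row of $X$ by a multiple of $\boldsymbol 1^{\mathsf T}$.

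**Probabilistic tools.** All results are analytical and use two known facts.

*Concentration* [12]. If $\Phi$ is an $\ell$-Lipschitz function of the $\xi_{ij}$, then
$$\log\mathbb Ee^\Phi\le\mathbb E\Phi+C\ell^2,\qquad \mathbb P(|\Phi-\mathbb E\Phi|>t)\le2e^{-t^2/(C\ell^2)}.$$
In particular, all moments are finite, and $\|A\|_F^2\le CN$ except with probability $e^{-cN^2}$. By the standard net argument, for each $K>0$ there is $R$ with $\mathbb P(\|A\|>R)\le e^{-KN}$.

*Small balls* [13, Theorem 1.1]. If a real random vector has independent coordinates with densities at most $M$, its orthogonal projection onto any $p$-dimensional subspace has density at most $(CM)^p$. Hence such a projection of a row of $X$ lies in a given ball of radius $t$ with probability at most $(Ct\sqrt{N/p})^p$.

## Supplementary Text

**Outline.** Section S1 bounds $\Lambda_{\max}$ from above for disordered parameters. Section S2 proves the matching lower bound for all configurations at once. Both sections cover both ensembles. Sections S3 and S4 prove Theorem 2 and the rest of Theorem 3.

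**Notation.** Singular values $s_1\ge s_2\ge\cdots$ are in decreasing order, $\|\cdot\|_F$ is the Frobenius norm, and $\dagger$ is the conjugate transpose. Positive constants $C,c$ are independent of $N$ and of the configuration.

### S1. Stability achieved by disorder

We adapt the characteristic-polynomial method of Bordenave, Chafaï and García-Zelada [14]. Second-moment formulas of the following type also appear in [15].

**Lemma 1.** *Let $D=\operatorname{diag}(d_i)$ be deterministic with $|d_i|\le C$. Put $S=g^2N^{-1}\sum_i|d_i|^2$ and $f(\zeta)=\det(I-\zeta DX)=\sum_kf_k\zeta^k$.*

*(i) $\mathbb E|f_k|^2\le S^k$, and $\mathbb E|f(1)|^2\ge e^{-Ns}\prod_i(1+sg^2|d_i|^2)$ for every $s\ge0$.*

*(ii) For fixed $k$, the trace $T_k=\operatorname{tr}(DX)^k$ satisfies $\mathbb E|T_k|^2\le(k+1)S^k+O(1/N)$.*

*(iii) If $S\le\bar S<1$ and $\boldsymbol y,\boldsymbol y'$ are deterministic with entries $O(N^{-1/2})$, then*
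$$\mathbb E\big|\boldsymbol y^{\mathsf T}[\operatorname{adj}(I-DX)-f(1)I]\boldsymbol y'\big|^2=O(1/N).$$

*Proof.* (i) The determinant is a signed sum over families of vertex-disjoint directed cycles, with weight $\zeta d_iX_{ij}$ on the edge $(i,j)$. Monomials with different edge sets are orthogonal. So $\mathbb E|f_k|^2$ is $k!$ times the $k$th elementary symmetric polynomial in the numbers $g^2|d_i|^2/N$, which is at most $S^k$. Summing over $k$,
$$\mathbb E|f(1)|^2=\int_0^\infty e^{-y}\prod_i\big(1+yg^2|d_i|^2/N\big)\,dy.$$
Restricting the integral to $y\ge Ns$ gives the lower bound.

(ii) Expand in pairs of closed walks of length $k$. A pair contributes only if each of its edges is used at least twice. It then has at most $k$ edges, and hence at most $k$ vertices. Pairs with fewer than $k$ vertices contribute $O(1/N)$.

With exactly $k$ vertices, each vertex has one outgoing edge, used exactly twice. Either both walks go once around the same $k$-cycle, which contributes at most $kS^k$, or each goes twice around its own cycle of length $k/2$, which contributes at most $S^k$.

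(iii) For $i\ne j$, the $(i,j)$ entry of the matrix in brackets is a signed sum over a self-avoiding path from $i$ to $j$ together with a disjoint family of cycles. The $(i,i)$ entry is a signed sum over cycle families that visit $i$. Each entry therefore has second moment at most $g^2|d_i|^2N^{-1}(1-\bar S)^{-2}$. The off-diagonal entries are mutually orthogonal, because the edge set determines the endpoints of the path. Use this orthogonality for the off-diagonal sum and the triangle inequality for the diagonal sum. ∎

**Proof of Theorem 1(a).** Choose $R$ so that $\|J\|\le R$ with probability tending to one, and let $\mathcal K=\{\operatorname{Re}\lambda\ge a,\ |\lambda|\le R\}$. Condition on $\boldsymbol b$ and take $D=D(\lambda)$. By the uniform law of large numbers, we may assume that $S\le\bar S<1$ and that the $d_i$ are bounded on a neighborhood $\mathcal K'$ of $\mathcal K$. For a random holomorphic function $\varphi$, the mean-value inequality gives
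$$\mathbb E\sup_{\mathcal K}|\varphi|^2\le C\sup_{\mathcal K'}\mathbb E|\varphi|^2. \tag{S1}$$

Fix $r>1$ with $r^2\bar S<1$, and fix $\theta>0$. By Lemma 1(ii), (S1) and Markov's inequality, there is $M$, independent of $n$, such that for each fixed $n$
$$\sum_{k\le n}\frac{r^k}{k}\sup_{\mathcal K}|T_k|\le M$$
with probability at least $1-\theta-o(1)$. On this event, $\exp(-\sum_{k\le n}T_k\zeta^k/k)$ has modulus between $e^{-M}$ and $e^M$ for $|\zeta|\le r$. It has the same Taylor coefficients as $f$ through order $n$, so Cauchy's estimate yields
$$|f(1)|\ge e^{-M}-\frac{e^Mr^{-n}}{r-1}-\sum_{k>n}|f_k|.$$
The supremum of the last sum over $\mathcal K$ has expectation $O(\bar S^{n/2})$. For $n$ large we conclude that
$$\mathbb P\Big(\inf_{\mathcal K}|f(1)|\ge\tfrac12e^{-M}\Big)\ge1-2\theta-o(1). \tag{S2}$$
Since $\theta$ is arbitrary, (6) proves the claim for $A=X$.

Now consider (4) in the Laplacian ensemble. We may assume $a\ne0$. Write $H=\operatorname{adj}(I-DX)$, so that $HDX=H-f(1)I$. The rank-one determinant formula gives
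$$\det(I-DA)=f(1)\,(1-\boldsymbol e^{\mathsf T}D\boldsymbol e)+\boldsymbol e^{\mathsf T}[H-f(1)I](I-D)\boldsymbol e.$$
By Lemma 1(iii), (S1) and (S2), the ratio $\det(I-DA)/f(1)$ converges in probability, uniformly on $\mathcal K$, to
$$1-\int h_b\,d\nu=\lambda\int(\lambda+b)\,h_b\,d\nu.$$

The two nodal eigenvalues have mean $-b/2$, so $2\operatorname{Re}\lambda+b>0$ on $\mathcal K$ for $b\in\operatorname{supp}\nu$. For nonreal $\lambda$, the quantity $\operatorname{Im}h_b=-(2\operatorname{Re}\lambda+b)|h_b|^2\operatorname{Im}\lambda$ has one strict sign, so the limit is nonzero. For real $\lambda\in\mathcal K$, both $\lambda+b$ and $h_b$ are positive. The only possible zero is thus a simple one at the origin. By Rouché's theorem, $\mathcal K$ contains no eigenvalue other than the neutral one, with probability tending to one. ∎

### S2. A lower bound for all configurations

There are $|\mathcal C|^N$ configurations, so we need failure probabilities $e^{-KN}$ with $K$ arbitrarily large. We write the determinant as a product of distances between rows, as in Tao and Vu [16]. Lemma 2 controls all but finitely many of these distances at a single value of $\lambda$. Lemma 3 controls the rest by testing several values of $\lambda$ together.

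Let $Y=Z-A$ with $Z$ deterministic and diagonal, and denote its rows by $\boldsymbol y_i$. Let $\rho_i$ be the distance from $\boldsymbol y_i$ to the span of the preceding rows, so that $|\det Y|=\prod_i\rho_i$.

Suppose a complex subspace $\mathcal H$ is determined by the rows other than $\boldsymbol y_i$ and has codimension at least $p+1$. Then, conditionally on those rows,
$$\mathbb P\big(\operatorname{dist}(\boldsymbol y_i,\mathcal H)\le t\big)\le\big(C_1t\sqrt{N/p}\big)^p, \tag{S3}$$
where $C_1\ge1$. To see this, enlarge $\mathcal H$ so that it contains $\boldsymbol 1$ and has codimension exactly $p$. The row of $A$ can then be replaced by that of $X$. If $P$ projects onto $\mathcal H^\perp$, the real symmetric matrix $(P+\bar P)/2\succeq P/2$ has at least $p$ eigenvalues that are at least $1/2$. The event therefore confines a real $p$-dimensional projection of the row to a ball of radius $2\sqrt2\,t$, and the small-ball bound applies.

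**Lemma 2.** *Given $C_0,\varepsilon,K>0$, there is an integer $m$ such that, for all large $N$ and all $Z$ with $\|Z\|\le C_0$,*
$$\sum_{i\le N-m}\log\rho_i^2\ge\log\mathbb E|\det(Z-X)|^2-5\varepsilon N$$
*except with probability $Ce^{-KN}$.*

*Proof.* Assume $\varepsilon<1$. We choose $\delta$, then $\eta<1$, then $m$, and set $\tau^2=\varepsilon\eta^2$. Let $d=\lceil\delta N\rceil$, let $Y'$ consist of the first $N-d$ rows of $Y$, and write $\Phi(Y)=\log\det(YY^\dagger+\tau^2I)$. The event $\|Y\|_F^2+\|Z-X\|_F^2\le CN$ fails with probability at most $e^{-cN^2}$. Here $C$ does not depend on $K,\delta,\eta$.

*Step 1: the regularized determinant.* Singular values are 1-Lipschitz in the Frobenius norm, so $\Phi(Z-X)$ is $(g/\tau)$-Lipschitz in the $\xi_{ij}$, as in [17]. Also $e^{\Phi(Z-X)}\ge|\det(Z-X)|^2$. The two concentration inequalities give
$$\Phi(Z-X)\ge\log\mathbb E|\det(Z-X)|^2-\varepsilon N/2$$
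except with probability $e^{-cN^2}$. Since $A-X$ has rank at most one, interlacing gives $\Phi(Y)\ge\Phi(Z-X)-O(\log N)$.

*Step 2: removing $d$ rows.* By the Fischer–Hadamard and arithmetic–geometric mean inequalities,
$$\Phi(Y)\le\Phi(Y')+\sum_{i>N-d}\log(\|\boldsymbol y_i\|^2+\tau^2)\le\Phi(Y')+d\log(CN/d).$$
Choose $\delta$ so small that, for large $N$, the last term is at most $\varepsilon N$ and also
$$\sum_{p\le d}\log\big(C_1\sqrt{N/p}\big)\le\varepsilon N/2. \tag{S4}$$

*Step 3: removing the regularization.* By (S3), every row of $Y'$ is at distance at least $\eta$ from the span of the other rows of $Y'$, except with probability $N(C_1\eta/\sqrt\delta)^d$. Choose $\eta$ to make this at most $e^{-KN}$. The diagonal entries of $(Y'Y'^\dagger)^{-1}$ are the inverse squares of these distances. Hence
$$\Phi(Y')\le\log\det(Y'Y'^\dagger)+\tau^2\operatorname{tr}(Y'Y'^\dagger)^{-1}\le\sum_{i\le N-d}\log\rho_i^2+\varepsilon N.$$

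*Step 4: restoring all but $m$ rows.* For $N-d<i\le N-m$, apply (S3) with $p=N-i\ge m$. Integrating the tail gives
$$\mathbb E\big[\rho_i^{-m/2}\mid\boldsymbol y_1,\dots,\boldsymbol y_{i-1}\big]\le2\big(C_1\sqrt{N/p}\big)^{m/2}.$$
By (S4) and Markov's inequality, the sum of $\log\rho_i^2$ over these rows is at least $-2\varepsilon N$, except with probability $2^Ne^{-m\varepsilon N/4}$. Choose $m$ to make this at most $e^{-KN}$. Combining the four steps proves the lemma. ∎

Let $\mathcal E$ be the finite set of zeros of $\chi_b$ and $h_b$ for $b\in\mathcal C$. For $\lambda\notin\mathcal E$, put $Y(\lambda)=D(\lambda)^{-1}-A$.

**Lemma 3.** *Given $\beta,K>0$, there is an integer $k$ with the following property. Fix any distinct $\lambda_1,\dots,\lambda_k\notin\mathcal E$. For all large $N$, every $\boldsymbol b\in\mathcal C^N$ and every row $i$,*
$$\mathbb P\big(\rho_i(\lambda_j)\le e^{-\beta N}\text{ for all }j\le k\big)\le2e^{-KN}.$$

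*Proof.* Choose an integer $\ell>K/\beta$, and set $k=\ell q|\mathcal C|+1$ and $t=e^{-\beta N}$. Choose $R$ with $\mathbb P(\|A\|>R)\le e^{-KN}$. For each $j$, let $\boldsymbol w_j$ be a unit vector annihilated by all rows of $Y(\lambda_j)$ except row $i$, chosen measurably from those rows. Let $W$ be the real $N\times2k$ matrix with columns $\operatorname{Re}\boldsymbol w_j$ and $\operatorname{Im}\boldsymbol w_j$. On the event in the lemma,
$$\|Y(\lambda_j)\boldsymbol w_j\|=|\boldsymbol y_i(\lambda_j)\boldsymbol w_j|\le t\quad\text{for all }j. \tag{S5}$$
We claim that (S5) and $\|A\|\le R$ force $s_{\ell+1}(W)\ge\theta$ for a constant $\theta>0$.

Lift $\boldsymbol w_j$ to the vector $\boldsymbol z_j\in\mathbb C^{Nq}$ whose $n$th block is
$$(\boldsymbol w_j)_n\,\frac{(\lambda_j-F(b_n))^{-1}\boldsymbol u}{h_{b_n}(\lambda_j)}.$$
Applying $\boldsymbol v^{\mathsf T}$ to each block returns $\boldsymbol w_j$, so $\|\boldsymbol z_j\|\ge1/\|\boldsymbol v\|$. Moreover,
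$$(\lambda_j-J)\boldsymbol z_j=(Y(\lambda_j)\boldsymbol w_j)\otimes\boldsymbol u=O(t).$$
Let $p_l$ be the Lagrange polynomials with $p_l(\lambda_j)=\delta_{lj}$. Since $\|J\|$ is bounded, so are the $p_l(J)$, and
$$p_l(J)\sum_jc_j\boldsymbol z_j=c_l\boldsymbol z_l+O(t\|\boldsymbol c\|).$$
For large $N$, there is therefore a constant $c_0>0$ such that
$$\Big\|\sum_jc_j\boldsymbol z_j\Big\|\ge c_0\|\boldsymbol c\|\quad\text{for all }\boldsymbol c\in\mathbb C^k. \tag{S6}$$

If $s_{\ell+1}(W)<\theta$, all $\boldsymbol w_j$ lie within $2\theta$ of a complex subspace $\mathcal V$ of dimension $\ell$. Let $\Pi_b$ project onto the coordinates of type $b$. Then all $\boldsymbol z_j$ lie within $C\theta$ of $\sum_{b\in\mathcal C}(\Pi_b\mathcal V)\otimes\mathbb C^q$, whose dimension is less than $k$. For small $\theta$ this contradicts (S6), which proves the claim.

Now condition on the rows other than $i$. This fixes $W$, and we may assume $s_{\ell+1}(W)\ge\theta$. Condition (S5) confines the product of row $i$ of $X$ with $W'$ to a fixed ball of radius $\sqrt k\,t$. Here $W'=W$ in May's ensemble and $W'=(I-\boldsymbol e\boldsymbol e^{\mathsf T})W$ in the Laplacian ensemble. In both cases $s_\ell(W')\ge\theta$. The small-ball bound gives probability at most $(C\sqrt N\,t)^\ell\le e^{-KN}$ for large $N$. ∎

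**Proof of Theorem 1(b).** Fix $\varepsilon>0$ and a closed disc $\mathcal D$ disjoint from $\mathcal E$. Take $K=1+\log|\mathcal C|$. Obtain $m$ from Lemma 2, with $C_0$ bounding all $|1/h_b|$ on $\mathcal D$. Then obtain $k$ from Lemma 3 with $\beta=\varepsilon/m$, and choose $km$ distinct test points in $\mathcal D$.

If one of the last $m$ distances were at most $e^{-\beta N}$ at every test point, a single row would be responsible at $k$ of the points. By Lemma 3 this has probability at most $Ce^{-KN}$. At some test point, the last $m$ rows thus contribute at least $-2\varepsilon N$ to $\sum_i\log\rho_i^2$.

Apply Lemma 2 at all test points, together with Lemma 1(i) and (6). A union bound over $\mathcal C^N$ and the Borel–Cantelli lemma give the following. Almost surely, for all large $N$, every configuration has a test point $\lambda$ at which
$$\frac1N\log|\det(\lambda-J)|\ge G_{\nu_N,s}(\lambda)-4\varepsilon\quad\text{for all }s\ge0. \tag{S7}$$
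Here $\nu_N$ is the empirical distribution of the configuration, and
$$G_{\nu,s}=\int\log|\chi_b|\,d\nu+\frac12\int\log\big(1+sg^2|h_b|^2\big)\,d\nu-\frac s2.$$

Fix a realization on which $\|A\|$ stays bounded and (S7) holds for all rational discs and rational $\varepsilon$. Suppose that $\nu_N\to\nu$ and $\Lambda_{\max}\le a$ along a subsequence. Passing to a further subsequence, the eigenvalue counting measures of $J$, divided by $N$, converge to a compactly supported measure $\mu$ of mass $q$ on $\{\operatorname{Re}z\le a\}$. An excluded neutral eigenvalue does not affect this limit. Let
$$U(\lambda)=\int\log|\lambda-z|\,d\mu(z).$$

The logarithmic kernel is upper semicontinuous, so at each fixed $\lambda$ the limit superior of the left side of (S7) is at most $U(\lambda)$. Some test point recurs infinitely often. Every rational disc avoiding $\mathcal E$ therefore contains a point where $U\ge G_{\nu,s}-4\varepsilon$. Shrinking the discs and $\varepsilon$, and using upper semicontinuity of $U$, we obtain
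$$U\ge G_{\nu,s}\quad\text{on }\mathbb C\setminus\mathcal E,\text{ for all }s\ge0. \tag{S8}$$

Outside a large disc, $U-G_{\nu,0}$ is harmonic and nonnegative. Its mean over large circles is zero, because both terms are potentials of mass $q$. It therefore vanishes there. By unique continuation, it vanishes on the connected set $\{\operatorname{Re}\lambda>a\}\setminus\mathcal E$.

Since $U$ is harmonic on the whole half-plane, no $\chi_b$ with $b\in\operatorname{supp}\nu$ has a zero there. Moreover, (S8) now reads $\int\log(1+sg^2|h_b|^2)\,d\nu\le s$. Dividing by $s$ and letting $s\downarrow0$ gives $S_\nu\le1$ on the half-plane. The maximum principle makes this inequality strict. Every level above $a$ is thus safe, and $\Lambda(\nu)\le a$. ∎

**Proof of Theorem 1(c).** Suppose $a$ is safe for distributions $\nu_n\to\nu$ on $\mathcal C$. Then $\operatorname{supp}\nu\subset\operatorname{supp}\nu_n$ for large $n$, and $S_\nu\le1$ on $\operatorname{Re}\lambda\ge a$, so $\Lambda(\nu)\le a$. Thus $\Lambda$ is lower semicontinuous on the compact simplex and attains its minimum. Parts (a) and (b) give the first limit and show that disorder attains it.

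For homogeneous parameters, the eigenvalues of $J$ are those of $F(b)+z\boldsymbol u\boldsymbol v^{\mathsf T}$ as $z$ ranges over the eigenvalues of $A$. In the Laplacian case, $z=1$ contributes $-b$ once the neutral eigenvalue is removed. On $\|A\|\le R$, the functions $b\mapsto\Lambda_{\max}(b\boldsymbol 1)$ are therefore equicontinuous. By (a) and (b) they converge in probability to $\Lambda(\delta_b)$ at each $b$. The limit is then continuous and the convergence is uniform on $\mathcal B$. ∎

### S3. Conditions for disorder-promoted stability

**Proof of Theorem 2.** For (a) and (b), put $a=\Lambda_{\rm hom}$ and $\psi(b,\omega)=g^2|h_b(a+\mathrm i\omega)|^2$, which is even in $\omega$. All levels above $a$ are safe for $\delta_{b^*}$, but $a$ is not. So $\psi(b^*,\cdot)$ has maximum $1$. It is bounded away from $1$ outside any neighborhood $\mathcal N$ of $\pm\omega^*$.

(a) If $\Lambda(\nu)<a$, then every $b\in\operatorname{supp}\nu$ is admissible and $S_\nu(\lambda^*)<1$. Some such $b$ has $\psi(b,\omega^*)<1$.

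Conversely, given such a $b$, choose $\mathcal N$ on which $\psi(b,\cdot)<1$, and let $\nu=(1-\theta)\delta_{b^*}+\theta\delta_b$. Then $S_\nu(a+\mathrm i\omega)<1$ on $\mathcal N$ for every $\theta\in(0,1)$, and outside $\mathcal N$ for small $\theta$. So $a$ is safe for $\nu$.

(b) We must have $\partial_b\psi(b^*,\omega^*)=0$. Otherwise a small change of $b$ would strictly lower $\psi$ on a small $\mathcal N$ and keep it below $1$ elsewhere, contradicting the optimality of $b^*$. Since $1/\psi=|\phi_0+b\phi_1|^2/g^2$, it follows that
$$\partial_b^2\psi(b^*,\omega^*)=-2|\phi_1(\lambda^*)|^2/g^2<0.$$
Uniformly on a small $\mathcal N$, and for small $\sigma>0$,
$$S_{\nu_\sigma}(a+\mathrm i\omega)=\psi(b^*,\omega)+\tfrac12\sigma^2\operatorname{Var}(\delta b)\,\partial_b^2\psi(b^*,\omega)+O(\sigma^3)<1.$$
Admissibility and the bound outside $\mathcal N$ persist by continuity. So $a$ is safe for $\nu_\sigma$.

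(c) Let $a$ be any safe level for any $\nu$. Some $b\in\operatorname{supp}\nu$ has $g|h_b(a)|<1$. As $h_b$ is the Laplace transform of a function of one sign, $|h_b(a+\mathrm i\omega)|\le|h_b(a)|$. Hence $a$ is safe for $\delta_b$, and $\Lambda_{\rm hom}\le\Lambda(\nu)$. ∎

### S4. Optimal damping disorder

**Proof of Theorem 3.** The Laplacian ensemble was treated in Sections S1 and S2. Write $\lambda=-\alpha+\mathrm i\omega$, and in this section set
$$x=\omega^2,\qquad \kappa=1-\alpha^2,\qquad c=b-2\alpha,\qquad k=\kappa-\alpha c.$$
The nodal eigenvalues lie to the left of $-\alpha$ exactly when $c,k>0$. In that case
$$|h_b|^{-2}=(k-x)^2+c^2x,\qquad \min_{x\ge0}|h_b|^{-2}=\begin{cases}c^2(k-c^2/4),&c^2\le2k,\\ k^2,&c^2>2k.\end{cases} \tag{S9}$$

*The hypotheses of Theorem 2(b).* For $g<1$, the level $0$ is safe for $b=2$, so $\alpha=-\Lambda_{\rm hom}>0$. Both nodal eigenvalues are poles of $h_{b^*}$, so $b^*$ is admissible and $b^*>2\alpha>0$. The minimizing $x$ in (S9) is unique by strict convexity, which gives a single resonance. Also $\phi_1(\lambda^*)=\lambda^*\ne0$.

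If $c^2>2k$, slightly lowering $b$ would raise $k$ and make $-\alpha$ safe, which is impossible. Hence $c^2\le2k$, or $(c+\alpha)^2\le2-\alpha^2$. This gives $b^*\le\alpha+\sqrt{2-\alpha^2}\le2$, so $b^*$ is interior.

*The homogeneous law.* Let $\kappa\to0$, so that $1-\alpha\sim\kappa/2$ and $0<c<\kappa/\alpha$. All such dampings lie in $\mathcal B$ for small $\kappa$. The second branch of (S9) is $O(\kappa^4)$. The first is $c^2(\kappa-c)+O(\kappa^4)$, with maximum $(4/27+o(1))\kappa^3$ at $c\sim2\kappa/3$. The threshold for a safe level is therefore $\kappa\sim(27g^2/4)^{1/3}$. This is the first law in (5).

*A bound for every distribution.* For $c,k>0$, the standard integral
$$\int_0^\infty\frac{\sqrt x\,dx}{(k-x)^2+c^2x}=\frac\pi c$$
shows that $(c/\pi)\sqrt x\,|h_b|^2$ is a probability density in $x$. Fix $\theta\in(0,1)$. The mass of this density on $x>k+\theta c$ is at most
$$\frac c\pi\int_{\theta c}^\infty\frac{\sqrt k+\sqrt y}{y^2}\,dy=\frac1\pi\Big(\frac{\sqrt k}\theta+2\sqrt{\frac c\theta}\Big)=o(1),$$
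uniformly in $c$ as $\kappa\to0$. For $x\le k+\theta c$ we have $\kappa-x\ge(\alpha-\theta)c$. Hence, uniformly in $c$,
$$\int_0^\kappa\sqrt x\,(\kappa-x)\,|h_b|^2\,dx\ge\pi\,(1-\theta-o(1)).$$
If $-\alpha$ is safe for $\nu$, averaging over $\nu$ and using $S_\nu<1$ gives
$$\pi g^2(1-\theta-o(1))\le\int_0^\kappa\sqrt x\,(\kappa-x)\,dx=\frac4{15}\kappa^{5/2}. \tag{S10}$$

*A distribution that matches the bound.* The $\mathrm{Beta}(3/2,2)$ density is $\frac{15}4\sqrt t\,(1-t)$. Choose a continuous probability density $w$, compactly supported in $(0,1)$, with $w(t)\le(1+\theta)\frac{15}4\sqrt t\,(1-t)$. Draw $t$ from $w$ and set $b=2\alpha+\kappa(1-t)/\alpha$, so that $k=\kappa t$. At $x=\kappa s$,
$$S_\nu=\frac{g^2}{\kappa^2}\int\frac{w(t)\,dt}{(t-s)^2+\kappa s(1-t)^2/\alpha^2}.$$
For $s$ in a compact neighborhood of $\operatorname{supp}w$ inside $(0,1)$, the Poisson-kernel limit gives, uniformly,
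$$S_\nu=\frac{g^2}{\kappa^{5/2}}\Big(\frac{\pi w(s)}{\sqrt s\,(1-s)}+o(1)\Big)\le(1+\theta+o(1))\,\frac{15\pi g^2}{4\kappa^{5/2}}.$$
For all other $s\ge0$, we have $S_\nu=O(g^2\kappa^{-2})$. So $-\alpha$ is safe when $\kappa^{5/2}=(1+2\theta)\,15\pi g^2/4$ and $g$ is small. Since $\theta$ is arbitrary, this and (S10) place the threshold at $\kappa\sim(15\pi g^2/4)^{2/5}$. This is the second law in (5). ∎
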